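\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Best possible square-root bounds for the Weyl functions of monotone potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function $\alpha+\sqrt{\beta+\gamma x^2}$ that is tangent to $xI_{\nu-1}(x)/I_\nu(x)$ or to $xK_{\nu+1}(x)/K_\nu(x)$, and sharp at one end of the positive axis, is known to be a global bound in suitable ranges of $\nu$. We prove that this is a property of every equation $\psi''=(Q(r)+t)\psi$ with a monotone potential. Let $y(t)=-\psi'(0)/\psi(0)$, where $\psi$ is the recessive solution. If $\alpha+\sqrt{\beta+\gamma t}$ interpolates $y$ at any three nodes, possibly repeated or infinite, then the sign of the error is determined everywhere by the nodes and by the direction of monotonicity. Conversely, the validity of these bounds at every base point forces $Q$ to be monotone. We also obtain inequalities with four and five contacts; in particular, for increasing $Q$ no conic meets the graph of $y$ more than five times. For decreasing $Q$ the inverse function of $y$ is a quadratic plus a completely monotone function, and this gives inequalities with any number of contacts. The results apply to Bessel functions, both in the argument and in the order, and to Airy, parabolic cylinder, Whittaker and Gauss hypergeometric functions.
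\end{abstract}

{\bf Keywords:} Weyl function, modified Bessel functions, best bounds, continued fractions, complete monotonicity.

{\bf MSC2020:} 34B20, 33C10, 26D07, 41A50.

\section{Introduction}

Ratios of contiguous special functions are, up to elementary terms, logarithmic derivatives of solutions of second order equations, and applications often need simple one-sided estimates for them. The best understood case is that of the modified Bessel functions. Since the work of Amos \cite{Amos}, the ratios $xI_{\nu-1}(x)/I_\nu(x)$ and $xK_{\nu+1}(x)/K_\nu(x)$ have usually been compared with functions
\begin{equation}\label{type}
B(t)=\alpha+\sqrt{\beta+\gamma t},\qquad \gamma>0,
\end{equation}
of $t=x^2$. Hornik and Gr\"un \cite{HG} found the best lower bounds of this type for the first ratio. Segura \cite{S23} treated both ratios and both sides. He showed that, in suitable ranges of $\nu$, a function (\ref{type}) which is tangent to the ratio at one point and sharp at $0$ or $+\infty$ is a bound on the whole positive axis, and he observed a mirror symmetry between the two ratios. Sharper but less simple bounds are given in \cite{RS} and in the recent papers of Segura and Suzuki \cite{SS1,SS2}.

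The proofs of the tangency theorems use the explicit Riccati equation in $x$ that these two ratios satisfy. They do not indicate why a local condition should give a global bound, or for which other functions it does. The survey \cite{S24} asks for a similar analysis beyond Bessel functions.

We show that the tangency property comes from the monotonicity of the potential. Let $\psi$ be the recessive solution of
\begin{equation}\label{ode}
\psi''(r)=(Q(r)+t)\psi(r),\qquad 0\le r<b\le\infty,
\end{equation}
and let $y(t)=-\psi'(0)/\psi(0)$ be the Weyl function. We put $\eps=1$ if $Q$ is nondecreasing and $\eps=-1$ if it is nonincreasing; the precise hypotheses are in Section~\ref{review}. The main results are the following.
\begin{enumerate}
\item If (\ref{type}) interpolates $y$ at three nodes $t_j$, then $y(t)-B(t)$ has the sign of $\eps\prod(t_j-t)$, where nodes at $+\infty$ are omitted from the product (Theorem~\ref{three}). This property, imposed at every base point, characterizes monotone potentials (Theorem~\ref{converse}).
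\item Families of curves with four and five parameters, still quadratic in $y$, have an analogous property (Theorem~\ref{five}). For $\eps=1$ the five-parameter family consists of all conics.
\item For $\eps=-1$, the function $t-y^2+Q(0)$ is completely monotone in the variable $y$ (Theorem~\ref{deriv}). Hence there are inequalities with any prescribed number of contacts (Theorem~\ref{all}).
\end{enumerate}
No differential equation in $t$ is used, and for a general $Q$ none is available. The two Bessel ratios correspond to the potential $(\nu^2-\frac14)/z^2$ traversed from $z=1$ towards $0$ and towards $\infty$, which accounts for the exchange of upper and lower bounds in \cite{S23}. The two additional bounds of \cite[Theorem 5]{S23}, which are not of the form (\ref{type}) in $x^2$, turn out to be the simplest instances of Theorem~\ref{three} in the variable $t=\nu^2$.

For the proofs we expand $y$ in a continued fraction around an arbitrary $t$ and follow its coefficients as the base point $r$ moves. The equations for this motion are known \cite{CT}. The new step is to find combinations of the coefficients that obey a triangular system with source terms of one sign.

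Section~\ref{review} collects the known facts that we need. Section~\ref{signs} proves the basic inequalities, and Section~\ref{best} deduces the bounds and the converse. Section~\ref{special} applies them to special functions. Two elementary limits are computed in the Appendix.

\section{Review of previous results}\label{review}

Throughout the paper $Q$ is real, continuous and bounded below on $[0,b)$. We call $Q$ {\em monotone of type $\eps=1$} if it is nondecreasing, and {\em monotone of type $\eps=-1$} if it is nonincreasing and $b=\infty$. From both types we exclude constant potentials on $[0,\infty)$, for which $y(t)=\sqrt{t+Q}$. A constant potential on a finite interval is of type $1$.

\subsection{The Weyl function}

For the standard facts in this subsection see \cite[Ch.~XI]{Hartman}, \cite{NZ} and \cite[Ch.~9]{Teschl}. Let $-t_0$ be the bottom of the spectrum of the Friedrichs (Dirichlet) realization of $-d^2/dr^2+Q$ on $(0,b)$. For $t>t_0$, equation (\ref{ode}) has a solution $\psi$, unique up to a factor, that is positive on $[0,b)$ and recessive at $b$, that is, $\int^b\psi^{-2}=\infty$. We write
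$$
y(r,t)=-\psi'(r)/\psi(r),\qquad y(t)=y(0,t).
$$
For functions that depend on $r$, a prime denotes $\partial/\partial r$. We have the Riccati equation
\begin{equation}\label{ric}
y'=y^2-Q(r)-t
\end{equation}
and the Dirichlet principle
\begin{equation}\label{var}
y(r,t)=\inf\left\{\int_r^b\bigl(f'^2+(Q+t)f^2\bigr):\ f\in H^1,\ f(r)=1,\ f=0\mbox{ near }b\right\}.
\end{equation}
The function $-y(r,-\lambda)$ is the Weyl--Titchmarsh $m$-function of the interval $(r,b)$. Its spectral representation gives, for $t>t_0$ and $t+\tau\notin(-\infty,t_0]$,
\begin{equation}\label{stiel}
y(r,t+\tau)-y(r,t)=\tau\int\frac{d\sigma(s)}{1+s\tau},
\end{equation}
where $\sigma=\sigma_{r,t}$ is a finite positive measure on $[0,1/(t-t_0)]$ with infinite support.

In particular, $y(t)$ is analytic and has a positive derivative. It tends to $+\infty$ with $t$, by (\ref{large}). We denote by $T$ its inverse function, defined for $\eta>y(t_0+)$, and put
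\begin{equation}\label{defD}
D(\eta)=\eta^2-Q(0)-T(\eta).
\end{equation}
Thus $-T(\eta)$ is the lowest eigenvalue for the Robin condition $\psi'(0)=-\eta\psi(0)$. The same functions for the interval $[r,b)$, with $Q(r)$ in place of $Q(0)$, are denoted by $T_r$ and $D_r$.

\subsection{The Riccati equation and the continued fraction}

By (\ref{stiel}) and the theorem of Stieltjes \cite{Wall}, there are numbers $d_j=d_j(r,t)>0$ such that, as power series in $\tau$,
\begin{equation}\label{cf}
y(r,t+\tau)-y(r,t)=w_1,\qquad w_j=\frac{\tau}{d_j+w_{j+1}}\quad(j\ge1).
\end{equation}
Each $d_j$ is a rational function of finitely many moments of $\sigma$, regular at measures of infinite support. The Taylor coefficients of $y$ with respect to $t$ are $C^1$ in $r$ by (\ref{ric}), and so are the $d_j$. We set
$$
l_j=1/d_j,\qquad c_j=l_jl_{j+1}.
$$
The next lemma is a form of the algorithm used by Comtet and Tourigny \cite{CT}, who attribute a more general version to Common and Roberts.

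\begin{lemma}\label{chain}
Define $e_j$ by $e_1=d_1-2y$ and $e_j+e_{j+1}=d_{j+1}-d_j$. Then
\begin{equation}\label{motion}
d_j'=d_je_j,\qquad c_j'=c_j(d_j-d_{j+1})=l_{j+1}-l_j .
\end{equation}
\end{lemma}

\begin{proof}
We prove by induction that $w_j'=(d_j-e_j)w_j+w_j^2-\tau$. For $j=1$ this follows from (\ref{ric}). If it holds for $j$, then $g=\tau/w_j=d_j+w_{j+1}$ satisfies $g'=g^2-(d_j-e_j)g-\tau$. At $\tau=0$ this gives $d_j'=d_je_j$. Subtracting, we get $w_{j+1}'=(d_j+e_j)w_{j+1}+w_{j+1}^2-\tau$, and $d_j+e_j=d_{j+1}-e_{j+1}$. Finally, $c_j'=-c_j(e_j+e_{j+1})$.
\end{proof}

\section{Inequalities for monotone potentials}\label{signs}

For a constant potential on the half-line, $d_j=2y$ for all $j$. The following quantities therefore vanish in that case:
$$
Z_0=y',\quad Z_1=d_1-2y,\quad Z_2=l_1-l_2,\quad Z_3=c_1-c_2,\quad Z_4=c_1-c_3,
$$
$$
Z_5=\begin{cases}c_1+c_2-c_3-c_4,&\eps=1,\\ c_1c_2-c_3c_4,&\eps=-1.\end{cases}
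$$
We will show that for a monotone potential all of them have the sign of $\eps$. The weak inequality
\begin{equation}\label{Z0}
\eps Z_0\ge0
\end{equation}
is classical; it is the nullcline bound for (\ref{ric}), compare \cite{S12}. It follows from (\ref{var}), because translating a test function to the left (if $\eps=1$) or to the right (if $\eps=-1$) does not increase the integral.

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{system}
The following identities hold:
\begin{align*}
Z_1'&=d_1Z_1-2Z_0, & Z_2'&=d_1Z_2-(l_1+l_2)Z_1,\\
Z_3'&=d_2Z_3-2Z_2, & Z_4'&=d_3Z_4-(d_2+d_3)Z_3,
\end{align*}
$$
Z_5'=\begin{cases}
d_4Z_5-d_4\left[\left(1+\dfrac{c_2}{c_1}\right)Z_4+\dfrac{c_3}{c_1c_2}Z_3^2\right],&\eps=1,\\[3mm]
d_3Z_5-d_3\left[(c_1+c_3)Z_4-Z_3^2\right],&\eps=-1.
\end{cases}
$$
In particular, for $1\le j\le5$ there are continuous functions $\mu_j$ and $a_j>0$ with
\begin{equation}\label{tri}
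(\eps Z_j)'\le\mu_j\,\eps Z_j-a_j\,\eps Z_{j-1}.
\end{equation}
\end{lemma}

\begin{proof}
We use (\ref{motion}) and $e_1=Z_1$. The first identity is immediate. The second follows from
$$
Z_2'=-l_1e_1+l_2e_2=l_2(d_2-d_1)-(l_1+l_2)e_1.
$$
Since $d_2Z_3=l_1-l_3$ and $l_2-l_4=d_3(c_2-c_3)$, we have
\begin{align*}
Z_3'&=2l_2-l_1-l_3=d_2Z_3-2Z_2,\\
Z_4'&=(l_2-l_4)-(l_1-l_3)=d_3(Z_4-Z_3)-d_2Z_3.
\end{align*}
For $\eps=1$ we have $Z_5'=2l_3-l_1-l_5=d_4(2c_3-c_1c_3/c_2-c_4)$, and so
$$
Z_5-l_4Z_5'=c_1+c_2-3c_3+\frac{c_1c_3}{c_2}
=\left(1+\frac{c_2}{c_1}\right)(c_1-c_3)+\frac{c_3(c_1-c_2)^2}{c_1c_2}.
$$
For $\eps=-1$ we use $c_1d_1=c_2d_3$ and $c_4d_5=c_3d_3$ to get
$$
Z_5'=c_1c_2(d_1-d_3)-c_3c_4(d_3-d_5)=d_3(c_2^2-c_1c_2-c_3c_4+c_3^2).
$$
Hence $Z_5-l_3Z_5'=2c_1c_2-c_2^2-c_3^2=(c_1^2-c_3^2)-(c_1-c_2)^2$.
\end{proof}

The opposite signs of the terms in $Z_3^2$ are the reason for the two definitions of $Z_5$.

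To integrate (\ref{tri}) we need information at the right endpoint, which we obtain by truncation. Take $b_n<b$ with $b_n\uparrow b$. If $\eps=1$, the $n$th {\em truncated problem} is (\ref{ode}) on $[0,b_n)$. If $\eps=-1$, it is (\ref{ode}) on $[0,\infty)$ with the potential $Q(\min\{r,b_n\})$. In both cases the bottom of the spectrum is at least $-t_0$, and (\ref{Z0}) and Lemma~\ref{system} hold for the truncated problem.

\begin{lemma}\label{trunc}
Fix $r\in[0,b)$ and $t>t_0$. As $n\to\infty$, the Weyl functions of the truncated problems at $(r,t)$, all their derivatives in $t$, and their coefficients $d_j$ converge to those of the original problem.
\end{lemma}

\begin{proof}
Truncation does not decrease the infimum (\ref{var}). Any fixed test function is admissible, and gives the same integral, when $n$ is large. So the Weyl functions converge at every point of $(t_0,\infty)$. The corresponding measures in (\ref{stiel}) lie on a fixed compact interval, and their transforms converge for all $\tau>0$. They therefore have bounded masses and converge weakly to $\sigma$. Hence all moments converge, and the lemma follows.
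\end{proof}

\subsection{The coefficients of the continued fraction}

\begin{theorem}\label{coef}
If $Q$ is monotone of type $\eps$, then $\eps Z_j(0,t)>0$ for $1\le j\le5$ and all $t>t_0$.
\end{theorem}

\begin{proof}
Fix $t$ and consider first a truncated problem. If $\eps=-1$, all the $Z_j$ vanish for $r\ge b_n$. If $\eps=1$, then by (\ref{wall}), as $s=b_n-r\to0^+$,
$$
y\sim\frac1s,\qquad d_j\sim\frac{2j+1}{s},\qquad c_j\sim\frac{s^2}{(2j+1)(2j+3)},
$$
so that $Z_1,\dots,Z_5$ are positive near $b_n$. In both cases $\eps Z_j\ge0$ near the right endpoint.

If $\eps Z_{j-1}\ge0$ for all $r$, then (\ref{tri}) shows that
\begin{equation}\label{factor}
\eps Z_j(r)\exp\left(-\int_0^r\mu_j\right)
\end{equation}
is nonincreasing, and so $\eps Z_j\ge0$ for all $r$. Starting from (\ref{Z0}), we obtain all the weak inequalities for the truncated problems. By Lemma~\ref{trunc} they hold for the original problem, at every $r\in[0,b)$.

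For the original problem, (\ref{factor}) is thus nonnegative and nonincreasing. If $Z_j(0)=0$, then $Z_j\equiv0$, and (\ref{tri}) gives $Z_{j-1}\equiv0$. Repeating this we arrive at $y'\equiv0$. Then $Q$ is constant by (\ref{ric}) and $\psi$ is an exponential, which can be recessive only if $b=\infty$. This is the excluded case.
\end{proof}

\subsection{The derivatives of the inverse function}

\begin{theorem}\label{deriv}
If $Q$ is monotone of type $\eps$, then
\begin{equation}\label{alt}
(-1)^k\eps D^{(k)}(\eta)>0,\qquad \eta>y(t_0+),
\end{equation}
for $k=0,1,2,3$. If $\eps=-1$, then (\ref{alt}) holds for every $k\ge0$, and there is a positive measure $\omega$ on $[0,\infty)$ such that
\begin{equation}\label{laplace}
T(\eta)=\eta^2-Q(0)+\int e^{-s\eta}\,d\omega(s).
\end{equation}
\end{theorem}

\begin{proof}
Fix $t$, write $y=y(r,t)$, and let $S(r,w)=T_r(y+w)-t$. This is the inverse of the series $\tau\mapsto w_1$. Inverting (\ref{cf}) we find
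$$
S=d_1w+\frac{d_1}{d_2}w^2+\frac{d_1}{d_2^2}\left(1-\frac{d_1}{d_3}\right)w^3+\cdots .
$$
Therefore, at $r=0$ and $\eta=y(t)$,
\begin{equation}\label{low}
T''=\frac{2d_1}{d_2}>0,\qquad D'=-Z_1,\qquad D''=2d_1Z_2,\qquad D'''=-\frac{6d_1^2}{d_2}Z_3 ,
\end{equation}
where the derivatives are taken in $\eta$. Theorem~\ref{coef} gives (\ref{alt}) for $k=1,2,3$. By (\ref{ric}), $\eps D=\eps Z_0\ge0$, and this inequality is strict because $\eps D$ is strictly decreasing.

Now let $\eps=-1$. Put
$$
U=S-2yw-w^2=D_r(y)-D_r(y+w)=\sum_{k\ge1}(-1)^kv_k(r)w^k.
$$
We must show that $v_k(0)>0$. Differentiate $S(r,w_1)=\tau$ with respect to $r$ and use $w_1'=2yw_1+w_1^2-\tau$. This gives
$$
\partial_rS=U\,\partial_wS=(2y+2w)U+\tfrac12\partial_w(U^2).
$$
Comparing the coefficients of $w^k$ for $k\ge2$, we obtain
\begin{equation}\label{vk}
v_k'=\bigl(2y-(k+1)v_1\bigr)v_k-2v_{k-1}-\frac{k+1}{2}\sum_{i=2}^{k-1}v_iv_{k+1-i}.
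\end{equation}
We know that $v_1=-Z_1\ge0$ for all $r$, both for the truncated problems and for the original one. If $v_1,\dots,v_{k-1}\ge0$, then (\ref{vk}) gives
$$
v_k'\le\bigl(2y-(k+1)v_1\bigr)v_k-2v_{k-1},
$$
which has the form (\ref{tri}). For a truncated problem $U=0$ when $r\ge b_n$, so induction gives $v_k\ge0$ for all $k$ and $r$. By Lemma~\ref{trunc} the same is true for the original problem. As in the previous proof, $v_k(0)=0$ would imply $v_k\equiv v_{k-1}\equiv\dots\equiv v_1\equiv0$, contrary to Theorem~\ref{coef}. Thus $-D$ is completely monotone, and (\ref{laplace}) is Bernstein's theorem.
\end{proof}

\begin{remark}
For $\eps=1$ the restriction $k\le3$ is necessary. Suppose that $b<\infty$ or $Q(r)\to\infty$. Then $-t_0$ is an eigenvalue, so $y(t_0+)=-\infty$. We have $0<T''<2$ and $T'''>0$ on the whole real line. A bounded nonconstant function on the line is neither convex nor concave, so $D^{(4)}=-T^{(4)}$ takes both signs.
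\end{remark}

\begin{remark}
A discrete relative of (\ref{laplace}) is M{\l}otkowski's formula \cite{Ml}. It expresses the free cumulants, which are the coefficients of the inverse of a Cauchy transform, through differences of Jacobi parameters. We do not use it.
\end{remark}

\section{Best possible bounds}\label{best}

Nodes may be repeated, in which case interpolation is understood in the sense of Hermite. We will use the error formula: if a polynomial $q$ of degree less than $n$ interpolates $f$ at $\eta_1,\dots,\eta_n$, then
\begin{equation}\label{err}
f(\eta)-q(\eta)=\frac{f^{(n)}(\xi)}{n!}\prod_{j=1}^n(\eta-\eta_j)
\end{equation}
for an intermediate point $\xi$. At a simple node that is an endpoint of the interval, continuity of $f$ is enough.

\subsection{Bounds with three contacts}

By (\ref{large}), $y(t)=t^{1/2}+\frac12Q(0)t^{-1/2}+o(t^{-1/2})$ as $t\to+\infty$. Accordingly, we say that (\ref{type}) has $m$ contacts with $y$ at $+\infty$, where $0\le m\le3$, if the first $m$ of the conditions
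$$
\gamma=1,\qquad\alpha=0,\qquad\beta=Q(0)
$$
hold. At a finite node we require $t_j>t_0$ and $\beta+\gamma t_j>0$. If $y(t_0+)$ is finite, we also allow $t_1=t_0$ as a simple node, with $\beta+\gamma t_0\ge0$.

\begin{theorem}\label{three}
Let $Q$ be monotone of type $\eps$ and let $0\le n\le3$. Suppose that $B(t)=\alpha+\sqrt{\beta+\gamma t}$ interpolates $y$ at $t_1\le\dots\le t_n$ and has $3-n$ contacts with $y$ at $+\infty$. Then
\begin{equation}\label{main}
\eps\,\bigl(y(t)-B(t)\bigr)\prod_{j=1}^n(t_j-t)>0
\end{equation}
at every $t>t_0$, other than the nodes, at which $\beta+\gamma t\ge0$.

For given nodes, such a function $B$ exists and is unique whenever $n=0$ or $y(t_1)>0$.
\end{theorem}

\begin{proof}
Let $\eta_j=y(t_j)$ and $\bar B(t)=\alpha-\sqrt{\beta+\gamma t}$, and put
$$
p(\eta)=\frac{(\eta-\alpha)^2-\beta}{\gamma},\qquad q(\eta)=\eta^2-Q(0)-p(\eta).
$$
The conditions at infinity say that $q$ has degree less than $n$, with $q=0$ if $n=0$. For $y=y(t)$ we have
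\begin{equation}\label{fac}
D(y)-q(y)=p(y)-t=\gamma^{-1}(y-B)(y-\bar B).
\end{equation}
Hence $q$ interpolates $D$ at the $\eta_j$, which proves uniqueness. By (\ref{err}) and Theorem~\ref{deriv}, the expression (\ref{fac}) vanishes only at the nodes and has the sign of $\eps\prod(t_j-t)$. The factor $y-\bar B$ can therefore vanish only at a node, but it is positive at every node $t_j>t_0$. It is also positive for large $t$, so it is positive throughout. This proves (\ref{main}).

For the existence let $n\ge1$, let $q$ be the interpolant of $D$, and put $p=\eta^2-Q(0)-q$. Then $p$ interpolates $T$. Its leading coefficient is $1$ if $n\le2$, and it is positive by (\ref{low}) if $n=3$. So $p$ defines $\alpha$, $\beta$ and $\gamma>0$. It suffices to show that $p'(\eta_1)>0$, or $p'(\eta_1)\ge0$ when $t_1=t_0$. Indeed, the nodes then lie on the branch $B$, and (\ref{fac}) gives the required multiplicities.

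Let $\eps=1$. In terms of divided differences,
$$
q'(\eta_1)=D[\eta_1,\eta_2]+D[\eta_1,\eta_2,\eta_3](\eta_1-\eta_2),
$$
where terms with missing nodes are omitted. Since $D'<0<D''$, we have $q'(\eta_1)\le0$, and so $p'(\eta_1)\ge2\eta_1>0$.

Let $\eps=-1$. If $\eta_1$ is a multiple node, then $p'(\eta_1)=T'(\eta_1)>0$. Otherwise $p-T=D-q$ is positive just to the right of $\eta_1$, by (\ref{err}). Hence $p'(\eta_1)\ge T'(\eta_1)>0$ if $t_1>t_0$, and $p'(\eta_1)\ge0$ if $t_1=t_0$.
\end{proof}

\begin{corollary}\label{tangent}
Let $Q$ be monotone of type $1$ and let $t_*>t_0$. The function $\alpha+\sqrt{\beta+t}$ that is tangent to $y$ at $t_*$ is a lower bound for $y$ wherever both are defined. A function (\ref{type}) that is tangent to $y$ at $t_*$ and equal to $y$ at $t_1$ is an upper bound for $t>t_1$. For type $-1$ the words upper and lower are exchanged.
\end{corollary}

These bounds are exact at $t_*$, and hence best possible there.

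\subsection{Bounds with four and five contacts}

Consider the following ordered list of monomials in $(t,\eta)$:
$$
M_0=1,\quad M_1=\eta,\quad M_2=\eta^2,\quad M_3=t,\quad M_4=t\eta,\quad
M_5=\begin{cases}t^2,&\eps=1,\\ t\eta^2,&\eps=-1.\end{cases}
$$
Combinations of the first four give the curves (\ref{type}). Combinations of all six give the conics if $\eps=1$. If $\eps=-1$ they give the curves $t=R(\eta)$, with $R$ rational of degree at most two. All these equations can be solved for $\eta$ with one square root.

\begin{theorem}\label{five}
Let $Q$ be monotone of type $\eps$ and let $n\in\{4,5\}$. For every nonzero combination $P$ of $M_0,\dots,M_n$, the function $P(t,y(t))$ has at most $n$ zeros in $(t_0,\infty)$, counted with multiplicity.

Given any nodes $t_1,\dots,t_n>t_0$, there is a unique $P=M_n+\sum_{j<n}p_jM_j$ for which these zeros are the nodes. At all other $t>t_0$,
\begin{equation}\label{main5}
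P(t,y(t))\prod_{j=1}^n(t-t_j)>0.
\end{equation}
\end{theorem}

\begin{proof}
Let $W_k(t)$ be the Wronskian of the functions $M_j(t,y(t))$, $0\le j\le k$. We determine its sign at a fixed $t$. Put $u_j=d_jw_j$ in (\ref{cf}), with $r=0$. Then
\begin{equation}\label{uj}
\tau-u_j=c_ju_ju_{j+1},\qquad u_j=\tau-c_j\tau^2+O(\tau^3).
\end{equation}
Since $u_1=d_1(y(t+\tau)-y(t))$, the function $M_k(\tau,u_1)$ is a positive multiple of $M_k(t+\tau,y(t+\tau))$ plus a combination of the earlier monomials. Suppose that for each $k\le5$ we can find
$$
E_k=\lambda_kM_k(\tau,u_1)+(\mbox{earlier monomials})=\kappa_k\tau^k+O(\tau^{k+1}),\qquad\lambda_k\kappa_k\ne0.
$$
The Wronskian matrix of the $E_k$ at $\tau=0$ is triangular. It follows that no $W_k(t)$ vanishes and that $W_k/W_{k-1}$ has the sign of $\kappa_k/\lambda_k$.

For $k\le2$ take $E_k=u_1^k$. For the remaining cases define, using (\ref{uj}),
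\begin{align*}
G_2&=\tau-u_1=c_1u_1u_2,\\
G_3&=c_1\tau u_1-G_2=c_1c_2u_1u_2u_3,\\
G_4&=c_2\tau G_2-G_3=c_1c_2c_3u_1u_2u_3u_4 .
\end{align*}
We take
\begin{align*}
E_3&=G_2-c_1u_1^2=c_1u_1(u_2-u_1), &\lambda_3&=1,&\kappa_3&=c_1Z_3,\\
E_4&=G_3-c_2u_1G_2=c_1c_2u_1u_2(u_3-u_1), &\lambda_4&=Z_3,&\kappa_4&=c_1c_2Z_4 .
\end{align*}
Note that $u_3-u_1=c_1u_1u_2-c_3u_3u_4$. If $\eps=1$ we take
$$
E_5=Z_4G_4-c_3E_4=c_1^2c_2c_3\,u_1u_2(u_3u_4-u_1u_2),
$$
for which $\lambda_5=c_2Z_4$ and $\kappa_5=c_1^2c_2c_3Z_5$. If $\eps=-1$ we take
$$
E_5=Z_4u_1G_3-E_4=c_1c_2u_1u_2\bigl[c_1u_1(u_3-u_2)+c_3u_3(u_4-u_1)\bigr],
$$
for which $\lambda_5=c_1Z_4$ and $\kappa_5=c_1c_2[c_1(c_2-c_3)+c_3(c_1-c_4)]=c_1c_2Z_5$.

By Theorem~\ref{coef}, $Z_3$, $Z_4$ and $Z_5$ are nonzero and have the same sign. Thus $W_0,\dots,W_5$ have no zeros in $(t_0,\infty)$, and $W_4/W_3$ and $W_5/W_4$ are positive.

When $W_0,\dots,W_k$ have no zeros on an interval, a nontrivial combination of the first $k+1$ functions has at most $k$ zeros there, counted with multiplicity \cite[Ch.~XI]{KS}. With $k=n$ this is the first assertion. With $k=n-1$ it shows that the interpolation problem has a unique solution $P$, which depends continuously on the nodes.

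The quotient $P(t,y(t))/\prod(t-t_j)$ is a divided difference of order $n$. It is continuous in $(t,t_1,\dots,t_n)$, and by the first assertion it never vanishes. When all its arguments coincide it equals $W_n/(n!\,W_{n-1})>0$. This proves (\ref{main5}).
\end{proof}

For example, two double nodes give an inequality that is valid for all $t>t_0$ and exact at two prescribed points. With a further simple node $t_1$ we get an inequality for $t\ge t_1$ that is exact at three.

\subsection{Bounds with any number of contacts}

\begin{theorem}\label{all}
Let $Q$ be monotone of type $-1$, let $n\ge3$, and let $t_1,\dots,t_n>t_0$. If $p_n$ is the polynomial of degree less than $n$ that interpolates $T$ at $\eta_j=y(t_j)$, $1\le j\le n$, then
$$
\bigl(t-p_n(y(t))\bigr)\prod_{j=1}^n(t_j-t)>0
$$
at all $t>t_0$ other than the nodes. If $\eta_j=\eta_1+(j-1)h$ with fixed $\eta_1$ and $h>0$, then $p_n(y(t))\to t$ as $n\to\infty$, for every $t\ge t_1$.
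\end{theorem}

\begin{proof}
By Theorem~\ref{deriv}, $(-1)^nT^{(n)}>0$, so the inequality follows from (\ref{err}).

For equidistant nodes put $\theta=(\eta-\eta_1)/h\ge0$. The interpolant of $e^{-s\eta}$ is
$$
e^{-s\eta_1}\sum_{j<n}\binom{\theta}{j}(e^{-sh}-1)^j .
$$
It converges to $e^{-s\eta}$, and it is bounded in absolute value by $e^{-s\eta_1}\sum_{j\ge0}|\binom{\theta}{j}|$, where the sum is finite. Dominated convergence in (\ref{laplace}) completes the proof.
\end{proof}

\subsection{Necessity of the monotonicity}

\begin{theorem}\label{converse}
Let $Q$ be continuous and bounded below, let $\eps=\pm1$, and let $k\ge0$. If $(-1)^k\eps D_r^{(k)}\ge0$ for every $r\in[0,b)$, then $\eps Q$ is nondecreasing.

In particular, suppose that for every $r$ each function $\alpha+\sqrt{\beta+t}$ tangent to $y(r,\cdot)$ is a lower (respectively upper) bound near the point of tangency. Then $Q$ is nondecreasing (respectively nonincreasing).
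\end{theorem}

\begin{proof}
The hypothesis gives
$$
\eps\sum_{j=0}^k(-1)^j\binom kjD_r(\eta+jh)\ge0,\qquad h>0.
$$
By (\ref{large}), $D_r$ tends to zero at infinity. Letting $h\to\infty$ we get $\eps D_r\ge0$. By (\ref{ric}), $\eps y(r,t)$ is then nondecreasing in $r$. For $t>-\inf Q$ we have $y\ge0$, so $\eps(y(r,t)^2-t)$ is also nondecreasing in $r$. Its limit as $t\to\infty$ is $\eps Q(r)$.

For the last assertion, the tangent function exists at every point because $T_r$ has a positive derivative. By (\ref{fac}), the hypothesis says that $\eps D_r$ lies locally above each of its tangent lines. This is the case $k=2$.
\end{proof}

\section{Bounds for special functions}\label{special}

Table~\ref{tab} lists some equations to which the previous sections apply; see \cite{DLMF}, and \cite{Ko} for the last row. In that row
\begin{align*}
V(z)&=\frac{\mu^2-\frac14}{\sinh^2z}-\frac{\kappa^2-\frac14}{\cosh^2z},\\
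F(z)&=(\sinh z)^{\mu+\frac12}(\cosh z)^{\kappa+\frac12}\,
{}_2F_1\left(\tfrac{\mu+\kappa+1+\lambda}2,\tfrac{\mu+\kappa+1-\lambda}2;\mu+1;-\sinh^2z\right).
\end{align*}
In the last four rows the interpolation is in a parameter, for fixed argument $x$. Tangency with respect to $x$ for these functions, which is raised in \cite{S24}, is a different question and is not treated here.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccccl}
$Q$ & $\psi$ & $z$ & $t$ & $\eps$ & Range\\ \hline
$(\nu^2-\frac14)/z^2$ & $\sqrt z\,I_\nu(xz)$ & $1-r$ & $x^2$ & $1$ & $\nu\ge\frac12$\\
$(\nu^2-\frac14)/z^2$ & $\sqrt z\,K_\nu(xz)$ & $1+r$ & $x^2$ & $-1$ & $|\nu|>\frac12$\\
$(\nu^2-\frac14)/z^2$ & $\sqrt z\,K_\nu(xz)$ & $1+r$ & $x^2$ & $1$ & $|\nu|<\frac12$\\
$z^2$ & $I_\nu(z)$ & $xe^{-r}$ & $\nu^2$ & $-1$ & $\nu>0$\\
$z^2$ & $K_\nu(z)$ & $xe^{r}$ & $\nu^2$ & $1$ & $\nu\in\mathbb R$\\
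$z$ & ${\rm Ai}(z+t)$ & $r$ & $t$ & $1$ & \\
$z^2/4$ & $U(a,z)$ & $x+r$ & $a$ & $1$ & \\
$z^2/4-\kappa z$ & $z^{-1/2}W_{\kappa,\mu}(z)$ & $xe^r$ & $\mu^2$ & $1$ & $x\ge2\kappa$\\
$z^2/4-\kappa z$ & $z^{-1/2}M_{\kappa,\mu}(z)$ & $xe^{-r}$ & $\mu^2$ & $-1$ & $\kappa\le0<\mu$\\
$V(z)$ & $F(z)$ & $x-r$ & $\lambda^2$ & $1$ & $\mu\ge\max\{\frac12,|\kappa|\}$
\end{tabular}
\caption{Monotone potentials and their recessive solutions, for $x>0$ and $t>t_0$. In the first row $b=1$, in the last row $b=x$, and otherwise $b=\infty$.}
\label{tab}
\end{table}

\subsection{Modified Bessel functions: interpolation in the argument}

The Weyl function of the first row, and that of the second and third rows, are respectively
$$
x\frac{I_{\nu-1}(x)}{I_\nu(x)}-\nu+\frac12,\qquad
x\frac{K_{\nu+1}(x)}{K_\nu(x)}-\nu-\frac12 .
$$
Their values at $x=0$ are $\nu+\frac12$ and $|\nu|-\frac12$. Theorem~\ref{three} therefore gives the following result.

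\begin{corollary}\label{bessel}
Let $\phi(x)=xI_{\nu-1}(x)/I_\nu(x)$ with $\nu\ge\frac12$ and $\eps=1$, or let $\phi(x)=xK_{\nu+1}(x)/K_\nu(x)$ with $\nu>\frac12$ and $\eps=-1$. Take any three nodes $x_j\in[0,+\infty]$, with $0$ occurring at most once in the second case. There is a unique interpolant $\alpha+\sqrt{\beta+\gamma x^2}$ of $\phi$ at these nodes. Wherever it is defined, the difference $\phi(x)-\alpha-\sqrt{\beta+\gamma x^2}$ has, for $x>0$, the sign of $\eps\prod_{x_j<\infty}(x_j-x)$.
\end{corollary}

The nodes $(0,x_*,x_*)$ and $(x_*,x_*,+\infty)$ give the four families of best bounds of \cite{HG,S23} in these ranges of $\nu$. Some results of those papers for $I_\nu$ extend to $0\le\nu<\frac12$; that range is outside our hypotheses.

Theorem~\ref{deriv} gives information of every order for the second kind.

\begin{corollary}
Let $\nu>\frac12$, and let $x(\phi)$, $\phi>2\nu$, be the inverse function of $xK_{\nu+1}(x)/K_\nu(x)$. Then
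$$
x(\phi)^2-\phi^2+(2\nu+1)\phi-\nu-\tfrac12
$$
is completely monotone on $(2\nu,\infty)$.
\end{corollary}

The positivity of this function is the bound of accuracy $(0,3)$ in \cite{S23}. For $\nu=N/2-1$ and $N\ge4$, the number $-x(\phi)^2$ is the lowest eigenvalue of $-\Delta$ outside the unit ball of $\mathbb R^N$ with the Robin condition $\partial f/\partial|{\bf x}|=-\phi f$.

\subsection{Modified Bessel functions: interpolation in the order}

In the fourth and fifth rows $t=\nu^2$, and the Weyl functions are $xI_{\nu-1}(x)/I_\nu(x)-\nu$ and $xK_{\nu+1}(x)/K_\nu(x)-\nu$. They are elementary at half-integer orders, so that nodes placed there give explicit bounds. One node at $\nu=\frac12$ and two at infinity give, for $\nu>\frac12$ and $x>0$,
\begin{align*}
x\frac{K_{\nu+1}(x)}{K_\nu(x)}&<\nu+\sqrt{\nu^2+x(x+1)},\\
x\frac{I_{\nu-1}(x)}{I_\nu(x)}&>\nu+\sqrt{\nu^2+X(X-1)},\qquad X=x\coth x .
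\end{align*}
The first is the upper bound of \cite[Theorem 5]{S23}. The second sharpens the lower bound of that theorem, which has $x$ in place of $X$. More finite nodes give the next result.

\begin{corollary}
For $x>0$, real $\nu$ and $0<A\le1$, put
$$
R_A=\nu+x+\frac12+\frac{\nu^2-\frac14}{h+\sqrt{h^2+A(\nu^2-\frac14)}},\qquad h=x+1-\frac{A}{2(x+1)},
$$
and let
$$
\phi=x\frac{K_{\nu+1}(x)}{K_\nu(x)},\qquad A_*=\frac{2(x+1)(x^2+3x+3)}{(x+2)(2x^2+6x+3)}<1.
$$
Then $\phi-R_1$ has the sign of $(\frac14-\nu^2)(\frac94-\nu^2)$, and $\phi-R_{A_*}$ has the sign of $(\frac14-\nu^2)(\frac94-\nu^2)(\frac{25}4-\nu^2)$. In particular, $R_1<\phi<R_{A_*}$ for $\nu>\frac52$.
\end{corollary}

\begin{proof}
Since $h>\frac12$, the function $R_A-\nu$ is of the form (\ref{type}) in $t=\nu^2\ge0$, with $\gamma=1/A$. The quantity $w=R_A-\nu-x-\frac12$ is the larger root of
$$
Aw^2+2hw=\nu^2-\tfrac14.
$$
At $\nu=\frac12,\frac32,\frac52$ the values of $\phi-\nu-x-\frac12$ are
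$$
0,\qquad \frac1{x+1},\qquad \frac{3(x+2)}{x^2+3x+3}.
$$
The first two satisfy the quadratic equation for every $A$, and the third does so for $A=A_*$. For $A=1$ there is a contact at infinity instead. Theorem~\ref{three} applies with $\eps=1$.
\end{proof}

Both $R_1$ and $R_{A_*}$ are exact in the limit $x\to0^+$. As $x\to+\infty$, both reproduce the four terms
$$
\phi=x+\nu+\tfrac12+\frac{\nu^2-\frac14}{2x}-\frac{\nu^2-\frac14}{2x^2}+O(x^{-3}).
$$

\section*{Appendix}

Let $Q$ be continuous and bounded below, and let $t>-\inf Q$ and $0<\delta<b-r$. Denote by $k_-^2$ and $k_+^2$ the minimum and the maximum of $t+Q$ on $[r,r+\delta]$. In (\ref{var}) we obtain a lower bound by discarding the integral beyond $r+\delta$, and an upper bound by using only functions that vanish there. This gives
$$
k_-\tanh(k_-\delta)\le y(r,t)\le k_+\coth(k_+\delta).
$$
Letting first $t\to\infty$ and then $\delta\to0$, we get
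\begin{equation}\label{large}
\lim_{t\to+\infty}\bigl(y(r,t)^2-t\bigr)=Q(r).
\end{equation}

Suppose now that $b<\infty$ and that $Q$ is continuous on $[0,b]$, so that $\psi(b)=0$. Put $s=b-r$ and replace $t$ by $t+\zeta/s^2$. The function $f(\xi)=\psi(b-s\xi)$ satisfies
$$
\frac{d^2f}{d\xi^2}=\bigl(\zeta+s^2(Q(b-s\xi)+t)\bigr)f,\qquad f(0)=0,
$$
and $s\,y(r,t+\zeta/s^2)$ is its logarithmic derivative at $\xi=1$. As $s\to0^+$, this converges, uniformly for complex $\zeta$ near $0$, to
$$
\sqrt\zeta\coth\sqrt\zeta=1+\cfrac{\zeta}{3+\cfrac{\zeta}{5+\cdots}}\,.
$$
Comparison with (\ref{cf}) shows that
\begin{equation}\label{wall}
s\,y(r,t)\to1,\qquad s\,d_j(r,t)\to2j+1\qquad(s\to0^+).
\end{equation}

\end{document}
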